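\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Linear and non-linear stability for hyperbolic balance laws]{Linear and non-linear stability of rest states of general hyperbolic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
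We determine when uniform decay for the linearization implies non-linear stability of a rest state of a quasilinear hyperbolic balance law that need not have an entropy. If the characteristics have constant multiplicity, if the system is semilinear, or if it has a suitable symmetrizer, the two properties are equivalent. This holds in every dimension $d\ge1$, at the critical regularity $B^{d/2+1}_{2,1}$, with the decay rates of the heat equation and without loss of derivatives. It improves a theorem of Sroczinski for $d\ge3$ and $H^s$, $s>d/2+2$. Without such an assumption the implication fails in all Sobolev spaces. For analytic systems it holds for perturbations of Gevrey index $\sigma$ if and only if $\sigma\le d/2$; only the case $d=2$, $\sigma=1$ is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relaxation processes in continuum physics and kinetic theory are commonly modelled by systems
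\begin{equation}\label{eq}
U_t+\sum_{k=1}^df^k(U)_{x_k}=Q(U),\qquad U(0,\cdot)=U_0,\qquad Q(U)=\begin{pmatrix}0\\ q(U)\end{pmatrix}.
\end{equation}
Here $x\in\R^d$, the unknown $U=(u,v)\in\R^m\times\R^{n-m}$ takes values in a domain $\mU$, and $f^k,q$ are smooth. The source damps only some of the components. The basic question is whether this suffices to keep small perturbations of a rest state smooth and to make them decay.

For systems with a dissipative entropy, the Shizuta--Kawashima condition \cite{Kaw,SK} gives a positive answer. Global existence is due to Hanouzet and Natalini \cite{HN} and Yong \cite{Yong}, and decay to Bianchini, Hanouzet and Natalini \cite{BHN} and Kawashima and Yong \cite{KY}; see also Zeng \cite{Zeng}. Xu and Kawashima \cite{XK1,XK2} reached the critical space $B^{d/2+1}_{2,1}$. Crin-Barat and Danchin \cite{CD} treated Friedrichs symmetrizable systems with a compatible source for $d\ge2$ and data small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. Crin-Barat and Shou \cite{CS} studied the diffusively scaled Jin--Xin system in critical spaces.

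Building on \cite{FS,Sro23}, Sroczinski \cite{Sro} removed the entropy and the symmetry of the source. He gave conditions (D1), (D2), (D3) under which the Fourier modes of the linearization decay like $\exp(-ct|\xi|^2/(1+|\xi|^2))$. Assuming (D3) also at neighbouring states, a condition called (D3)$'$, he proved \cite[Theorem 2.6]{Sro} that for $d\ge3$ and $s>d/2+2$ small perturbations in $H^s\cap L^1$ decay in $H^{s-1}$ like $(1+t)^{-d/4}$. Related high-frequency damping estimates for non-symmetric systems appear in \cite{FR,Bar,Zum}.

One would like to know whether linear decay alone implies non-linear stability, in every dimension and at the regularity of the local theory. We show the following.

\begin{itemize}
\item It does under (D3)$'$, and also for all constantly hyperbolic and all semilinear systems (Theorem \ref{main}). For $d\ge2$ no $L^1$ assumption is needed. For $d=1$ it can be dropped if the equilibrium system is constantly hyperbolic, but not in general (Theorem \ref{thm:1d}, Proposition \ref{prop:1d}).
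\item In general it does not. In particular (D3)$'$ cannot be replaced by (D3) in \cite{Sro} (Theorem \ref{thm:counter}).
\item For analytic systems in $d\ge3$ it does, with no further hypothesis, if the perturbations have Gevrey index at most $d/2$. This index is sharp (Theorems \ref{thm:gev}, \ref{thm:counter}).
\end{itemize}

The index $d/2$ has a simple origin. A perturbation of size $t^{-d/2}$ can split a multiple characteristic. The splitting is felt at frequencies $|\xi|\gtrsim t^{d/2}$, where it may turn damping into growth. The frequency $\xi$ can therefore be amplified by a factor $\exp(c|\xi|^{2/d})$.

Section 2 contains the assumptions and results, and Section 3 the linear estimates. The main theorem is proved in Section 4. Section 5 deals with $d=1$, Section 6 with Gevrey perturbations, and Section 7 with the counterexamples. Appendix A relates our symmetrizer condition to that of \cite{Sro}.

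\section{Setting and main results}

\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2$ and $H^s$, $D=-i\nabla$, and $\Rep K=\frac12(K+K^*)$. Let $\Delta_j=\varphi(2^{-j}D)$, $j\in\mathbb Z$, be a Littlewood--Paley decomposition with $\varphi$ supported in $\{\frac12\le|\xi|\le2\}$. The norm of $\dot B^l_{2,r}$ is
$$\|w\|_{l,r}=\big\|(2^{jl}\|\Delta_jw\|)_{j\in\mathbb Z}\big\|_{\ell^r}.$$
We set $\mB=B^{d/2+1}_{2,1}$ and
$$\|w\|_\mB=\|w\|+\|w\|_{\frac d2+1,1},\qquad [w]=\|w\|_{\frac d2-1,\infty}+\|w\|_{\frac d2+1,1}.$$
Then $H^s\subset\mB\subset W^{1,\infty}$ for $s>d/2+1$, and
\begin{equation}\label{emb}
[w]\le C\|w\|_\mB\quad(d\ge2),\qquad [w]\le C(\|w\|_\mB+\|w\|_{L^1})\quad(d=1).
\end{equation}
For $\sigma\ge1$ and $\theta>0$ the Gevrey norm is $\|w\|_{G^\sigma_\theta}=\|e^{\theta|D|^{1/\sigma}}w\|$.

\medskip
\textbf{Assumptions on the equations.} The rest state is $0$, so $q(0)=0$, and $\mU$ is a small neighbourhood of it. Put
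$$A^k=Df^k,\quad A(U,\xi)=\sum_kA^k(U)\xi_k,\quad \mL=DQ(0),\quad\mM(\xi)=-iA(0,\xi)+\mL.$$
The standing assumptions are those of \cite{Sro}.
\begin{enumerate}
\item[(H)] There is a smooth $S:\mU\times\Sp\to\C^{n\times n}$ such that $S=S^*>0$ and $S(U,\omega)A(U,\omega)$ is Hermitian.
\item[(RH)] The spectrum of $L=q_v(0)$ lies in the open left half-plane.
\end{enumerate}
After replacing $v$ by $v+L^{-1}q_u(0)u$ we may assume $\mL=\diag(0,L)$. Linear stability means the following.
\begin{enumerate}
\item[(D)] There are $C,c>0$ such that $|e^{t\mM(\xi)}|\le Ce^{-c\rho(|\xi|)t}$ for all $t\ge0$ and $\xi\in\R^d$, where $\rho(r)=r^2/(1+r^2)$.
\end{enumerate}
By \cite[Proposition 2.2]{Sro}, (D) follows from (D1)--(D3). We say that (S) holds if at least one of the following does.
\begin{enumerate}
\item[(S1)] $S$ can be chosen such that $\Rep\langle S(0,\omega)\mL e,e\rangle<0$ for every $\omega\in\Sp$ and every eigenvector $e$ of $A(0,\omega)$.
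\item[(S2)] The eigenvalues of $A(U,\omega)$ have constant multiplicities on $\mU\times\Sp$.
\item[(S3)] The fluxes $f^k$ are affine.
\end{enumerate}
The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:S}
Condition (D3)$'$ of \cite{Sro} implies (S1). So do (H), (D) and (S2) together.
\end{lemma}

\textbf{Non-linear stability.} Our main result is the following.

\begin{theo}\label{main}
Let $d\ge1$ and assume (H), (RH), (S). Then (D) is equivalent to the following statement.

For every $s>d/2+1$ and $p\in[1,2]$ there are $\eps,C>0$ such that for each $U_0\in\mB$ with $[U_0]\le\eps$, problem \eqref{eq} has a unique solution $U\in C([0,\infty),\mB)\cap C^1([0,\infty),L^2)$, and
\begin{equation}\label{est1}
\|U(t)\|_\mB\le C\|U_0\|_\mB,\qquad\|U(t)\|_{W^{1,\infty}}\le C(1+t)^{-\frac12}[U_0].
\end{equation}
If moreover $U_0\in H^s\cap L^p$, then $U\in C([0,\infty),H^s)$ and
\begin{equation}\label{est2}
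\big\||D|^lU(t)\big\|\le C(1+t)^{-\frac d2(\frac1p-\frac12)-\frac l2}\big(\|U_0\|_s+\|U_0\|_{L^p}\big),\qquad0\le l\le s.
\end{equation}
\end{theo}

Take $p=1$. By \eqref{emb} and Lemma \ref{lem:S}, the hypotheses of \cite[Theorem 2.6]{Sro} then give $H^s\cap L^1\to H^s$ stability with rate $(1+t)^{-d/4}$, for all $d\ge1$ and all $s>d/2+1$. The norm $[\,\cdot\,]$ in which we require smallness is weaker than that of \cite[Theorem 2.1]{CD}, although our data are square integrable. Jin--Xin systems satisfy (S3), so for them (D) alone decides stability in every dimension.

\begin{remark}
The range of $s$ is optimal. Consider the system $u_t+\operatorname{div}v=0$, $v_t+\nabla u=-v$ together with the equation $\zeta_t+\zeta\zeta_{x_1}=-\zeta$. It satisfies (H), (RH), (D) and (S1) with $S=I$. The derivative $\zeta_{x_1}$ blows up if it is initially below $-1$ somewhere, and this happens for test functions that are arbitrarily small in $H^{d/2+1}\cap L^1$. The rates in \eqref{est2} are those of the heat equation, and the pair $(u,v)$ shows that they cannot be improved.
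\end{remark}

\textbf{One space dimension.} Near $0$ the equation $q(u,v)=0$ defines $v=h(u)$. For $d=1$ let $f=(f_1,f_2)$ be the flux and $F(u)=f_1(u,h(u))$ the equilibrium flux.

\begin{theo}\label{thm:1d}
Let $d=1$ and assume (H), (RH), (S), (D). Suppose that near $0$ the eigenvalues of $DF(u)$ are real, semi-simple and of constant multiplicity. Then there are $\eps,C>0$ such that for $\|U_0\|_\mB\le\eps$, problem \eqref{eq} has a unique solution $U\in C([0,\infty),\mB)$. It satisfies
$$\sup_{t\ge0}\|U(t)\|_\mB^2+\int_0^\infty\|U_x(t)\|^2dt\le C\|U_0\|^2_\mB,\qquad\lim_{t\to\infty}\|U(t)\|_{L^\infty}=0.$$
\end{theo}

The assumption on $F$ cannot simply be omitted.

\begin{prop}\label{prop:1d}
For $d=1$ there is a system satisfying (H), (RH), (S2), (S3), (D), and a sequence of Schwartz data, bounded in $L^1$ and tending to $0$ in every $H^s$, with the following property. The supremum of $\|U(t)\|$ over the life span is infinite or tends to infinity along the sequence, unless the solutions fail to be global.
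\end{prop}

\textbf{Systems without condition (S).} For very regular perturbations, linear stability is enough.

\begin{theo}\label{thm:gev}
Let $d\ge3$, let $f^k,q$ be real analytic near $0$, and assume (H), (RH), (D). For every $\theta>0$ there are $\eps,C>0$ such that if $\eps_0:=\|U_0\|_{G^{d/2}_\theta}+\|U_0\|_{L^1}\le\eps$, then \eqref{eq} has a unique global smooth solution, and
$$\|U(t)\|_{G^{d/2}_{\theta/2}}\le C(1+t)^{-d/4}\eps_0.$$
\end{theo}

\begin{theo}\label{thm:counter}
For every $d\ge1$ there is a system with quadratic fluxes and linear source that satisfies (H), (RH), (D), as well as (D1)--(D3) of \cite{Sro}, and has the following properties.
\begin{enumerate}
\item[(i)] Let $\sigma>\max\{1,d/2\}$. There is a Schwartz function $U_*$ with $\|U_*\|_{G^\sigma_\theta}<\infty$ for all $\theta$, such that for every small $\eps>0$ the solution with data $\eps U_*$ satisfies $\|U(t)\|\ge e^{t/4}$ and $\|U(t)\|_{L^\infty}\ge e^{t/4}$ for all large $t$.
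\item[(ii)] Let $d=1$ and $\theta>0$. There are data, arbitrarily small in $G^1_\theta\cap L^1$, whose solutions become arbitrarily large in $L^\infty$.
\end{enumerate}
\end{theo}

Thus, for $\sigma\ge1$ and $(d,\sigma)\ne(2,1)$, conditions (H), (RH), (D) guarantee stability of analytic systems under perturbations of Gevrey index $\sigma$ exactly if $\sigma\le d/2$. We do not decide the case $(d,\sigma)=(2,1)$. Nor do we claim that (S) is necessary for the Sobolev stability of an individual system.

\section{The linearized system}

Let $\Pi v=(0,v)$. We first show that forcing in the damped components is as harmless as forcing in divergence form. For entropy dissipative systems this was exploited in \cite{BHN}.

\begin{lemma}\label{lem:Pi}
Under (RH) and (D), $|e^{t\mM(\xi)}\Pi|\le C(e^{-ct}+|\xi|e^{-c\rho(|\xi|)t})$.
\end{lemma}

\begin{proof}
Since $\mL\Pi=\Pi L$, the matrix $G(t)=e^{t\mM}\Pi$ solves $G'=GL-ie^{t\mM}A(0,\xi)\Pi$. Hence
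$$G(t)=\Pi e^{tL}-i\int_0^te^{\tau\mM}A(0,\xi)\Pi e^{(t-\tau)L}d\tau.$$
We have $|e^{tL}|\le Ce^{-2ct}$ after decreasing the constant $c$ in (D). The claim follows because $\rho\le1$.
\end{proof}

Next we construct a compensating matrix, in the spirit of \cite{SK,FS}.

\begin{lemma}\label{lem:K}
Under (S1) there is a smooth Hermitian $K(\omega)$ such that
$$\Rep\big(S(0,\omega)\mL-iK(\omega)A(0,\omega)\big)<0,\qquad\omega\in\Sp.$$
\end{lemma}

\begin{proof}
Fix $\omega$. Let $P_\mu$ be the eigenprojections of $A=A(0,\omega)$, and put $G=\Rep(S\mL)$. The matrix
$$K=2\sum_{\mu\ne\mu'}\frac{P_\mu^*GP_{\mu'}}{i(\mu'-\mu)}$$
is Hermitian, and $\Rep(S\mL-iKA)=\sum_\mu P_\mu^*GP_\mu<0$. The inequality is open in $\omega$ and convex in $K$, so a partition of unity completes the proof.
\end{proof}

As in \cite{Sro}, the high frequencies are handled by a symmetrizer depending on $U$ and $\xi$. Working on a single dyadic block, we need only Lipschitz coefficients and no G\aa rding inequality. The multiplier $g$ in the next lemma is used only in Section 6.

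\begin{lemma}\label{lem:energy}
Assume (H). There are $\delta,c_0,C>0$, $j_*\ge0$ and $\gamma\in\R$, with $\gamma<0$ if (S1) holds, such that the following is true. Let $U$ be smooth with $|U|+|\nabla_{t,x}U|\le\delta$ on $[0,T]\times\R^d$, and let $j\ge j_*$, $\lambda=2^j$. Let $w\in C^1([0,T],L^2)$ have spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$ and solve
$$w_t+\sum_kA^k(U)w_{x_k}=\mL w-g(t,|D|)w+F,$$
where $g$ is continuous and $0\le\frac12g_j(t)\le g(t,|\xi|)\le2g_j(t)$ on this annulus. Then
$$\|w(t)\|\le Ce^{\int_0^t(\gamma-c_0g_j)}\|w(0)\|+C\int_0^te^{\int_\tau^t(\gamma-c_0g_j)}\|F(\tau)\|\,d\tau.$$
\end{lemma}

\begin{proof}
For a smooth matrix $b(U,\xi)$ with compact support in $\xi$, let $\check b$ be its inverse Fourier transform in $\xi$ and set
$$T_bw(x)=\int\lambda^d\,\check b\big(U(t,x),\lambda(x-y)\big)w(y)\,dy.$$
Both $\check b(U,z)$ and $\partial_U\check b(U,z)$ are $O((1+|z|)^{-d-2})$. Schur's test therefore gives, in the operator norm of $L^2$,
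\begin{equation}\label{calc}
\begin{gathered}
\|T_b\|\le C,\qquad\|T_b-b(0,D/\lambda)\|+\|\partial_tT_b\|\le C\delta,\\
\|T_b^*-T_{b^*}\|+\|T_bT_{b'}-T_{bb'}\|\le C\delta/\lambda.
\end{gathered}
\end{equation}
For the second line, note that the kernels agree once $U(t,y)$ is replaced by $U(t,x)$, and that this replacement costs a factor $\delta|x-y|$.

Extend $S$ and $K$ homogeneously in $\xi$, with degrees $0$ and $-1$; take $K=0$ if (S1) is not assumed. Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ be real and equal to $1$ on $\{\frac12\le|\xi|\le2\}$. Put
$$\mD=T_{\chi S}+\lambda^{-1}(\chi K)(D/\lambda),\qquad\mG=-i\lambda T_{\chi A}+\mL,\qquad E=\Rep\langle\mD w,w\rangle.$$
Then $w_t=\mG w-gw+F$. Moreover $\mD w=S(0,D)w+O(\delta+\lambda^{-1})\|w\|$, and the same holds for $\mD^*$. Hence $E\simeq\|w\|^2$, and the term $-gw$ contributes at most $-cg_j\|w\|^2$ to $E'$.

Since $SA=A^*S$, \eqref{calc} gives $\lambda\|T_{\chi S}T_{\chi A}-T_{\chi A}^*T_{\chi S}\|\le C\delta$. All other terms of $\mD\mG+\mG^*\mD$ are uniformly bounded. On the annulus they differ by $O(\delta+\lambda^{-1})$ from the Fourier multiplier $2\Rep(S\mL-iKA)(0,\xi/|\xi|)$. This multiplier is bounded, and it is negative definite under (S1). For small $\delta$ and large $j_*$ we obtain
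$$E'\le2(\gamma-c_0g_j)E+C\|F\|E^{1/2},$$
and the claim follows.
\end{proof}

\section{Global existence and decay at critical regularity}

We use two groups of standard facts. The first is the local theory under (H); see \cite[Chapter 7]{Met} and \cite[Section 5.2]{Tay}. For $s>d/2+1$ and $U_0\in H^s$ with values in a compact subset of $\mU$, there is a unique maximal solution in $C([0,T^*),H^s)$. It can be continued as long as $U$ stays in a compact subset of $\mU$ and $\nabla U$ stays bounded. Two solutions in $C([0,T],L^2)$ obeying such bounds satisfy
\begin{equation}\label{L2}
\|U(t)-U'(t)\|\le Ce^{Ct}\|U(0)-U'(0)\|.
\end{equation}

The second group comes from \cite[Chapter 2]{BCD}. Let $b$ be smooth with $b(0)=0$, let $U\in L^2$ be small in $L^\infty$, and let $l>0$ and $-d/2\le\varsigma<d/2$. Then
\begin{equation}\label{moser}
\begin{gathered}
\|b(U)\|_{l,r}\le C\|U\|_{l,r},\qquad\|b(U)U\|_{l,r}\le C\|U\|_{L^\infty}\|U\|_{l,r},\\
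\|b(U)U\|_{\varsigma,\infty}\le C\|U\|_{\frac d2,1}\|U\|_{\varsigma,\infty}.
\end{gathered}
\end{equation}
The first two estimates follow from their inhomogeneous versions by dilation, and the third is the paraproduct and remainder estimate. We also use, for $l_0<l_1$ and $0<\vartheta<1$,
\begin{equation}\label{interp}
\|w\|_{(1-\vartheta)l_0+\vartheta l_1,1}\le C\|w\|_{l_0,\infty}^{1-\vartheta}\|w\|_{l_1,\infty}^\vartheta.
\end{equation}

In the a priori estimates, $U$ is a solution on $[0,T]$ that lies in every $H^s$ and is small in $W^{1,\infty}$. By the equation, $U_t$ is then small in $L^\infty$ as well. Write \eqref{eq} as
\begin{equation}\label{duh}
U_t=\mM(D)U-\sum_k\partial_{x_k}N_f^k+\Pi N_q,
\end{equation}
where $N=(N_f^1,\dots,N_f^d,N_q)$ collects the Taylor remainders of second order of $f^k$ and $q$. Thus $N=b(U)U$ with $b(0)=0$.

\begin{prop}\label{prop:high}
Assume (H), (RH), (S), (D). Let $j_0\in\mathbb Z$, $l>0$ and $r\in[1,\infty]$. Then for $j\ge j_0$
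\begin{equation}\label{high}
\|\Delta_jU(t)\|\le Ce^{-ct}\|\Delta_jU_0\|+C\int_0^te^{-c(t-\tau)}R_j(\tau)\,d\tau,
\end{equation}
where $\|(2^{jl}R_j)_{j\ge j_0}\|_{\ell^r}\le C\|U\|_{W^{1,\infty}}\|U\|_{l,r}$. The constants depend on $j_0$.
\end{prop}

\begin{proof}
For $j_0\le j<j_*$, Duhamel's formula for \eqref{duh} gives \eqref{high} with $R_j=\|\Delta_jN\|$. Under (S3) this works for all $j\ge j_0$, because $N_f^k=0$.

Otherwise (S1) holds by Lemma \ref{lem:S}. For $j\ge j_*$ we apply Lemma \ref{lem:energy} to $w=\Delta_jU$ with $g=0$ and
$$F=\sum_k[b^k,\Delta_j]U_{x_k}+\Pi\Delta_jN_q,\qquad b^k=A^k(U)-A^k(0).$$
Split $b^k$ into $\sum_{i\le j-4}\Delta_ib^k$ and the rest. In the commutator with the first part only the blocks $\Delta_iU$ with $|i-j|\le2$ contribute, and the kernel of $\Delta_j$ gains a factor $2^{-j}\|\nabla b^k\|_{L^\infty}$. For the rest we estimate the two terms of the commutator separately. This gives
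$$\|[b^k,\Delta_j]U_{x_k}\|\le C\|\nabla U\|_{L^\infty}\Big(\sum_{|i-j|\le2}\|\Delta_iU\|+\sum_{i\ge j-3}\|\Delta_ib^k\|\Big).$$
Since $l>0$, the bound for $R_j=\|F\|$ follows from \eqref{moser}.
\end{proof}

For the low frequencies we use time-weighted Besov norms, cf.\ \cite{XK2,CD}. Let $\|\cdot\|_Y$ be either $\|\cdot\|_{\varsigma,\infty}$ with $-d/2\le\varsigma<d/2$, or the $L^2$ norm, in which case we put $\varsigma=0$. Let $\|\cdot\|_X=\|\cdot\|_{l,r}$ with $l>d/2$, and let $\kappa=(l-\varsigma)/2$. Define
$$M(W)=\sup_{0\le t\le T}\big(\|W(t)\|_Y+(1+t)^\kappa\|W(t)\|_X\big),$$
$$a(t)=\|U(t)\|_{\frac d2,1}+\|U(t)\|_{\frac d2+1,1},\qquad a_T=\sup_{0\le t\le T}(1+t)^{\frac12}a(t).$$
Note that $\|U\|_{W^{1,\infty}}\le Ca$. If $\|U_0\|_Y<\infty$, then $M(U)$ is finite and continuous in $T$. This follows from Duhamel's formula, since $N\in C([0,T],L^1\cap L^2)$.

\begin{prop}\label{prop:low}
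Assume (RH) and (D). Then $U^\flat=\sum_{j<j_*}\Delta_jU$ satisfies
$$M(U^\flat)\le C\|U_0\|_Y+Ca_TM(U).$$
\end{prop}

\begin{proof}
By \eqref{duh} and Lemma \ref{lem:Pi}, we have for $|\xi|\le2^{j_*}$
$$|\hat U(t,\xi)|\le Ce^{-c|\xi|^2t}|\hat U_0(\xi)|+C\int_0^tk(t-\tau,\xi)|\hat N(\tau,\xi)|\,d\tau,$$
where $k(t,\xi)=|\xi|e^{-c|\xi|^2t}+e^{-ct}\le C(1+t)^{-1/2}$. By \eqref{moser},
$$\|N(\tau)\|_Y+(1+\tau)^\kappa\|N(\tau)\|_X\le C(1+\tau)^{-\frac12}a_TM(U).$$
As $\int_0^t(1+t-\tau)^{-1/2}(1+\tau)^{-1/2}d\tau\le\pi$, this proves the bound for $\|U^\flat\|_Y$. It also bounds the contribution of $\tau\in[t/2,t]$ to $\|U^\flat\|_X$.

For the remaining terms we use $\|\Delta_jw\|\le C2^{-j\varsigma}\|w\|_Y$ and
$$\sum_{j<j_*}2^{2\nu j}e^{-c4^jt}\le C(1+t)^{-\nu}\qquad(\nu>0)$$
with $\nu=\kappa$ and $\nu=\kappa+\frac12$. Their contribution to $\|U^\flat(t)\|_X$ is at most
$$C(1+t)^{-\kappa}\|U_0\|_Y+C(1+t)^{-\kappa-\frac12}\int_0^{t/2}\|N\|_Y\,d\tau\le C(1+t)^{-\kappa}\big(\|U_0\|_Y+a_TM(U)\big).\qedhere$$
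\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (D), and let $U_0$ first lie in every $H^s$. On high frequencies the $X$-norm dominates the $Y$-norm. Hence Propositions \ref{prop:high} and \ref{prop:low} yield
\begin{equation}\label{master}
M(U)\le C(\|U_0\|_Y+\|U_0\|_X)+Ca_TM(U).
\end{equation}
Choose first $Y=\dot B^{d/2-1}_{2,\infty}$ and $X=\dot B^{d/2+1}_{2,1}$, so that $\kappa=1$. By \eqref{interp} we have $a_T\le CM(U)$, and therefore $M(U)\le C[U_0]+CM(U)^2$. For small $\eps$, continuity in $T$ gives $a_T\le C[U_0]$ on the whole life span. So the solution is global, and the second estimate in \eqref{est1} holds.

We can now absorb the last term of \eqref{master} for any other fixed pair $(Y,X)$, after decreasing $\eps$. The pair $(L^2,\dot B^{d/2+1}_{2,1})$ gives the first estimate in \eqref{est1}. For \eqref{est2} take $X=\dot B^s_{2,2}$. Take $Y=L^2$ if $p=2$, and $Y=\dot B^{d/2-d/p}_{2,\infty}\supset L^p$ if $p<2$. This gives the case $l=s$, and the other cases follow by interpolation.

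For general $U_0\in\mB$, cut off the frequencies above $2^i$; this increases none of the Besov norms. By \eqref{L2} the corresponding solutions converge in $C([0,T],L^2)$ as $i\to\infty$. The limit $U$ is a solution and inherits all the bounds. By \eqref{high} and Fatou's lemma,
$$\sum_{j\ge0}2^{j(\frac d2+1)}\sup_{t\le T}\|\Delta_jU(t)\|<\infty,$$
so $U$ is continuous with values in $\mB$. Uniqueness follows from \eqref{L2}, and continuity in $H^s$ from the local theory.

Conversely, assume the statement with $p=2$ and some $s$. Apply it to the data $\delta W_0$, where $W_0$ is a Schwartz function, divide by $\delta$, and let $\delta\to0$. By \eqref{duh}, the linear solution $e^{t\mM(D)}W_0$ also satisfies \eqref{est2}. The cases $l=0$ and $l=s$ give
$$|e^{t\mM(\xi)}|\le C\min\big\{1,(\rho(|\xi|)t)^{-s/2}\big\}.$$
Hence $|e^{t\mM(\xi)}|\le\frac12$ at $t=C'/\rho(|\xi|)$, and the semigroup property yields (D).
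\end{proof}

\section{One space dimension without integrability}

For $d=1$ the quadratic terms are too large to be treated perturbatively in $L^2$. We decouple the slow modes as in \cite{MP} and use their different speeds, through a Glimm-type functional like the transversal one in \cite{BB}.

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Let $U$ be a smooth solution on $[0,T]$, and let $\|\cdot\|_{L^2_T}$ be the norm of $L^2([0,T]\times\R)$. Put
$$\eps_0=\|U_0\|_\mB,\qquad\delta=\sup_{t\le T}\|U(t)\|_\mB,\qquad\Theta=\|U_x\|_{L^2_T}.$$
We shall show that $\delta+\Theta\le C\eps_0$ whenever $\delta$ is small. Let $\chi$ be an even cut-off, equal to $1$ for $|\xi|\le r_0$ and to $0$ for $|\xi|\ge2r_0$. We choose $r_0$ small first, and then $\delta$. Constants $C$ are independent of $r_0$, while constants $C_*$ may depend on it.

\emph{Step 1: Damped quantities.} The function $w=q(U)=Lv+N_q$ solves $w_t=q_v(U)w-Dq(U)Df(U)U_x$. Hence
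\begin{equation}\label{w}
\sup_t\|w\|+\|w\|_{L^2_T}\le C(\eps_0+\Theta).
\end{equation}
Let $j_0$ be maximal with $2^{j_0}\le r_0$, and put $H(t)=\sum_{j\ge j_0}2^{3j/2}\|\Delta_jU\|$. Since $\|U\|_{3/2,1}\le H+C\|U_x\|$, Proposition \ref{prop:high} gives
\begin{equation}\label{H}
\sup_tH+\|H\|_{L^2(0,T)}\le C_*(\eps_0+\delta\Theta).
\end{equation}

\emph{Step 2: Slow modes.} Let $A_{11},A_{12}$ be the upper blocks of $Df(0)$. We may assume $A_{11}=DF(0)=\diag(\mu_lI)$ with distinct $\mu_l$. By analytic perturbation theory \cite[Chapter II]{Kato} we first separate the small eigenvalues of $\mM(\xi)$, and then the groups belonging to the $\mu_l$. This gives, for small $\xi$, an $m\times n$ matrix $J(\xi)=\overline{J(-\xi)}$ with
$$J\mM=\diag\big(-i\mu_l\xi-\xi^2B_l(\xi)\big)J,\qquad J(\xi)=\big(I+O(\xi),\ i\xi A_{12}L^{-1}+O(\xi^2)\big).$$
The expansion of the second block follows by comparing the second block columns in this identity. By (D), the eigenvalues of $B_l:=B_l(0)$ have positive real part. After a real change of basis in each block we may thus assume $\Rep B_l>0$.

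Let $y=(y_l)=\chi(D)J(D)U$. Then $\|y\|+\|y\|_{L^\infty}\le C\delta$ and $\|u-y\|\le C_*\|U_x\|$. Let $N_{f,1}$ denote the first $m$ components of $N_f$. By \eqref{duh}, the non-linear term in the equation for $y$ is
$$-\partial_x\big(N_{f,1}-A_{12}L^{-1}N_q+b(D)\partial_xN\big),$$
with a multiplier $|b|\le C_*$. Put $\Gamma=\frac12D^2F(0)$. Since $h(u)=-L^{-1}N_q(u,h(u))$, we have
$$N_{f,1}-A_{12}L^{-1}N_q=\Gamma(u,u)+O(|U||w|+|U|^3).$$
Moreover $\|U\|_{L^6}^3\le C\|U\|^2\|U_x\|$. Define $\mI^2=\sum_{k\ne l}\big\||y_k||y_l|\big\|^2_{L^2_T}$. Then
\begin{equation}\label{y}
\partial_ty_l+\partial_x\Big(\mu_ly_l+\sum_k\Gamma_l(y_k,y_k)-B_l\partial_xy_l-g_l\Big)=0.
\end{equation}
Here $g$ contains $(B_l(D)-B_l)\partial_xy_l$, the mixed terms $\Gamma_l(y_k,y_{k'})$ with $k\ne k'$, the difference $\Gamma(u,u)-\Gamma(y,y)$, and the errors above. By \eqref{w},
\begin{equation}\label{g}
\|g\|_{L^2_T}\le Cr_0\|y_x\|_{L^2_T}+C\mI+C_*\delta(\eps_0+\Theta).
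\end{equation}

If $\mu_l$ is a multiple eigenvalue, then $\Gamma_l(y_l,y_l)=0$. This is Boillat's observation \cite{Boi}. Indeed, differentiating the eigenvalue equation gives $2\Gamma_l(e,e')=(D\mu_l\cdot e)e'$ for $e,e'$ in the eigenspace. Symmetry in two independent vectors $e,e'$ then forces $D\mu_l\cdot e=0$. Thus for every $l$
$$y_l\cdot\partial_x\Gamma_l(y_l,y_l)=\tfrac23\partial_x\big(y_l\cdot\Gamma_l(y_l,y_l)\big).$$

\emph{Step 3: Energy and interaction.} By \eqref{y}, the densities $e_l=\frac12|y_l|^2$ satisfy $\partial_te_l+\partial_x(\mu_le_l+\Phi_l)=\Sigma_l$, where
\begin{align*}
\Phi_l&=y_l\cdot\big(\tfrac23\Gamma_l(y_l,y_l)-B_l\partial_xy_l-g_l\big),\\
\Sigma_l&=-\partial_xy_l\cdot(B_l\partial_xy_l+g_l)-2\sum_{k\ne l}y_l\cdot\Gamma_l(y_k,\partial_xy_k).
\end{align*}
Put $Z=\sup_t\|y\|+\|y_x\|_{L^2_T}$ and $G=\|g\|_{L^2_T}$. Integration gives
\begin{equation}\label{Z}
Z\le C(\eps_0+G+\mI).
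\end{equation}
For $k\ne l$ we have
\begin{align*}
\frac d{dt}\iint_{x<x'}e_k(x)e_l(x')\,dx\,dx'&=(\mu_l-\mu_k)\int e_ke_l\,dx+\int(e_k\Phi_l-\Phi_ke_l)\,dx\\
&\quad+O\big(\|y\|^2\|\Sigma\|_{L^1}\big).
\end{align*}
The double integral is at most $C\delta^2Z^2$. Integrating in time we find
$$\mI^2\le C\delta^2Z^2+C\delta\,\mI(\mI+Z+G)+C\delta^2(Z^2+G^2+\mI Z),$$
and hence $\mI\le C\delta(Z+G)$. Together with \eqref{g} and \eqref{Z}, this gives
$$Z\le C\eps_0+C_*\delta(\eps_0+\Theta)$$
for small $r_0$ and $\delta$.

\emph{Step 4: Conclusion.} We have
\begin{gather*}
\|\chi(D)u_x-y_x\|\le Cr_0\|U_x\|,\qquad\|\chi(D)v_x\|\le Cr_0\|w\|+C\delta\|U_x\|,\\
\|(1-\chi(D))U_x\|\le C_*H.
\end{gather*}
Hence $\Theta\le Z+Cr_0\Theta+C_*(\eps_0+\delta\Theta)$. We now fix $r_0$ and obtain $\Theta+Z\le C_*\eps_0$. In the same way
$$\|U\|\le\|y\|+C\|w\|+C(r_0+\delta)\|U\|+C_*H,$$
so $\delta\le C_*\eps_0$ by \eqref{w} and \eqref{H}.

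Global existence, and the extension to data in $\mB$, now follow as in Section 4. Finally, $U$ is bounded in $H^{3/2}$ and $U_t$ in $L^2$. So the integrable function $\|U_x(t)\|^2$ is uniformly continuous and tends to $0$. Therefore $\|U\|_{L^\infty}^2\le2\|U\|\|U_x\|\to0$.
\end{proof}

\section{Gevrey perturbations}

We use a Fourier weight that decreases in time, a classical device in Gevrey spaces \cite{LO}. Our weight absorbs exponential growth at each frequency until the solution has become so small that (D) takes over. It is concave in $|\xi|$, which makes it compatible with products.

\begin{proof}[Proof of Theorem \ref{thm:gev}]
\emph{Step 1: The weight.} Let $\alpha=2/d$. With $\gamma,c_0$ from Lemma \ref{lem:energy}, fix $K_0\ge1$ such that $c_0K_0\ge2(|\gamma|+1)$. Let $\beta(t)=\eta(1+t)^{-d/2}$, with $\eta\in(0,1)$ to be chosen. Let $U$ be the local smooth solution and $T<T^*$. Fix $\Lambda\ge1/\beta(T)$, write $\bar r=\min\{r,\Lambda\}$, and set
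$$g(t,r)=K_0\big(\min\{1,\beta(t)\bar r\}+\beta(t)\bar r^\alpha\big),\qquad\phi(t,r)=\frac\theta2\bar r^\alpha+\int_t^\infty g(\tau,r)\,d\tau.$$
Since $d\ge3$, we have $\int_0^\infty g\,d\tau\le K_0(3\eta^\alpha+2\eta)\bar r^\alpha$. We fix $\eta$ so small that $\phi\le\frac34\theta\bar r^\alpha$. The functions $g(t,\cdot)$ and $\phi(t,\cdot)$ are concave, non-decreasing and vanish at $0$. Therefore
\begin{equation}\label{sub}
\phi(t,|\xi|)\le\phi(t,|\zeta|)+\phi(t,|\xi-\zeta|),\qquad r\,\partial_r\phi(t,r)\le\theta\bar r^\alpha.
\end{equation}
From now on, constants may depend on $\theta$, $K_0$ and $\eta$, but not on $T$ or $\Lambda$.

Put $V=e^{\phi(t,|D|)}U$. As $\phi$ is bounded, $V$ lies in every Sobolev space. Let $s=d/2+2$, $Y=\dot B^{-d/2}_{2,\infty}$ and $X=\dot B^s_{2,\infty}$, so that $\kappa=s/2+d/4$. Write $M=M(V)$. We claim that
\begin{equation}\label{gevclaim}
M\le C\eps_0+CM^2\qquad\text{as long as $M$ is small.}
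\end{equation}
By \eqref{interp},
\begin{equation}\label{A}
\mathcal A(t):=\|V\|_{\frac d2,1}+\|V\|_{\frac d2+1,1}\le CM\beta(t),\qquad\|(1+|\xi|)\hat V\|_{L^1}\le C\mathcal A.
\end{equation}
Since $e^\phi\ge1$, and $e^\phi\le C$ at low frequencies, Proposition \ref{prop:low} bounds the low-frequency part of $M$ by $C\eps_0+CM^2$. It remains to treat $j\ge j_*$.

\emph{Step 2: Non-linear terms.} Let $b$ be analytic with $b(0)=0$, and put $\tilde b=e^{\phi}b(U)$. By \eqref{sub}, the Fourier transform of $\tilde b$ is dominated by $\sum_{i\ge1}C^i|\hat V|^{*i}$. In an $i$-fold convolution one of the frequencies is at least $|\xi|/i$. Also $\|w\|_X\simeq\sup_{R>0}R^s\|\hat w\|_{L^2(|\xi|\ge R)}$. Young's inequality thus gives
\begin{equation}\label{comp}
\big\||\xi|\,\widehat{\tilde b}\,\big\|_{L^1}\le C\mathcal A,\qquad\|\tilde b\|_X\le C\|V\|_X,\qquad\|e^\phi N\|_X\le C\mathcal A\|V\|_X.
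\end{equation}
For the last bound we used that the series for $N$ starts with $i=2$.

Let $\lambda=2^j$, $g_j(t)=g(t,\lambda)$ and $m_j(\xi)=\varphi(\xi/\lambda)e^{\phi(t,|\xi|)}$. The function $w=\Delta_jV$ solves the equation of Lemma \ref{lem:energy} with
$$F=\sum_k[b^k,m_j(D)]U_{x_k}+\Pi m_j(D)N_q,\qquad b^k=A^k(U)-A^k(0).$$
Up to a constant, the Fourier transform of the commutator is
$$\int\big(m_j(\zeta)-m_j(\xi)\big)\hat b^k(\xi-\zeta)\,\zeta_k\hat U(\zeta)\,d\zeta.$$
Where $|\xi-\zeta|\le\lambda/8$, only $|\zeta|\simeq\lambda$ contributes, and \eqref{sub} gives
$$|m_j(\zeta)-m_j(\xi)|\le C\lambda^{-1}\bar\lambda^\alpha|\xi-\zeta|\,e^{\phi(t,|\zeta|)+\phi(t,|\xi-\zeta|)}.$$
This part has $L^2$ norm at most $C\bar\lambda^\alpha\lambda^{-s}\big\||\xi|\widehat{\tilde b^k}\big\|_{L^1}\|V\|_X$. Where $|\xi-\zeta|>\lambda/8$, we bound $|m_j(\zeta)|+|m_j(\xi)|$ by a constant times the same exponential. That part has norm at most $C\lambda^{-s}\|\tilde b^k\|_X\||\xi|\hat V\|_{L^1}$. By \eqref{A}, \eqref{comp} and $\beta\bar\lambda^\alpha\le g_j$,
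\begin{equation}\label{F}
\lambda^s\|F(t)\|\le C\bar\lambda^\alpha\mathcal A\|V\|_X\le CM^2g_j(t)(1+t)^{-\kappa}.
\end{equation}

\emph{Step 3: Two phases.} Define $t_j$ by $\beta(t_j)\lambda=1$, and put $t_j=0$ if $\eta\lambda\le1$. For $t<\min\{t_j,T\}$ we have $\beta\bar\lambda\ge1$. Hence $g_j\ge K_0$ and $\gamma-c_0g_j\le-1-c_0g_j/2$. Lemma \ref{lem:energy} and \eqref{F} give
$$\lambda^s\|\Delta_jV(t)\|\le Ce^{-t}\eps_0+CM^2\int_0^te^{-(t-\tau)}(1+\tau)^{-\kappa}\,g_j(\tau)e^{-\frac{c_0}2\int_\tau^tg_j}d\tau.$$
Since $e^{-(t-\tau)}(1+\tau)^{-\kappa}\le C(1+t)^{-\kappa}$, we obtain
\begin{equation}\label{block}
\lambda^s\|\Delta_jV(t)\|\le C(1+t)^{-\kappa}(\eps_0+M^2).
\end{equation}
For $t\ge t_j$ we use \eqref{duh} and (D) instead. As $\phi$ decreases in time,
$$\|\Delta_jV(t)\|\le Ce^{-c(t-t_j)}\|\Delta_jV(t_j)\|+C\int_{t_j}^te^{-c(t-\tau)}\lambda\|\Delta_je^{\phi(\tau,|D|)}N(\tau)\|\,d\tau.$$
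Here $\lambda\mathcal A(\tau)\le CM\lambda\beta(\tau)\le CM$. By \eqref{comp}, estimate \eqref{block} therefore holds for these $t$ as well. This proves \eqref{gevclaim}.

For fixed $\Lambda$, the estimate holds on every subinterval $[0,T']$ of $[0,T]$. Continuity in $T'$ gives $M\le C\eps_0$ if $\eps$ is small. Thus $U$ stays small in $W^{1,\infty}$ and is global. Finally, \eqref{interp} gives $\|V(t)\|\le C(1+t)^{-d/4}\eps_0$, and we let $\Lambda\to\infty$.
\end{proof}

\section{Counterexamples}

\textbf{Splitting of a multiple characteristic.} For $U=(u,y,z_1,z_2)\in\R\times\R^d\times\R^2$ consider
\begin{equation}\label{ex}
\begin{aligned}
u_t+\operatorname{div}y&=0,&\qquad\partial_tz_1&=z_1-2z_2,\\
y_t+\nabla u&=-y,&\qquad\partial_tz_2+\partial_{x_1}(uz_2)&=2z_1-3z_2.
\end{aligned}
\end{equation}
The pair $z$ is a stable activator--inhibitor system. Transporting the inhibitor relative to the activator destabilizes it. This is the differential-flow instability of Rovinsky and Menzinger \cite{RM}.

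The source matrix for $z$ has the double eigenvalue $-1$, so (RH) holds. The linearization decouples into the damped wave equation and a stable ordinary differential equation, so (D) holds. In the notation of \cite{Sro} we have $A_{11}=0$ and $A_{12}L^{-1}A_{21}=-1$. The eigenvalues $\pm1,0$ of $A(0,\omega)$ have constant multiplicities, and the compressions of $\mL$ to their eigenspaces are stable. Hence (D1)--(D3) hold as well. For $|u|<1$, a symmetrizer is given by the following Hermitian form in $(\dot u,\dot y,\dot z)$:
$$|\dot u|^2+|\dot y|^2+|\dot z_1|^2+\Big|\dot z_2-\frac{\omega_1z_2}{1-u^2\omega_1^2}\big(u\omega_1\dot u+\omega\cdot\dot y\big)\Big|^2.$$
Indeed, the last linear form is a left eigenvector of $A(U,\omega)$ with eigenvalue $u\omega_1$. Thus (H) holds. The system is triangular and linear at each stage, so smooth solutions exist globally if we allow $z$ to take all values in $\R^2$.

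\begin{lemma}\label{lem:cone}
Let $\Omega=[x_-,x_+]\times\Omega'$ be a box. Suppose that $|u_{x_1}|\le2$, and that $u\ge u_{\min}>0$ on $[0,T]\times\Omega$. Let $z$ be a smooth, possibly complex, solution with $z_2(0)=0$ and $z_1(0)$ supported in $\Omega$. For $k\ge0$ put $m_i(t)=\int_\Omega e^{-2kx_1}|z_i|^2dx$. Then
$$(m_1+m_2)(T)\le e^{2T}m_1(0),\qquad\text{and}\qquad m_1(T)\ge e^Tm_1(0)\quad\text{if }ku_{\min}\ge6.$$
\end{lemma}

\begin{proof}
Since $u>0$ at $x_1=x_-$, an energy estimate shows that $z$ vanishes on $(-\infty,x_-]\times\Omega'$. At $x_1=x_+$ the flux is outgoing. With $P=\Rep\int_\Omega e^{-2kx_1}z_1\bar z_2\,dx$ we therefore have
$$\tfrac12m_1'=m_1-2P,\qquad\tfrac12m_2'\le2P-(2+ku_{\min})m_2.$$
Adding gives the first claim. For the second, subtract and use $4P\le\frac12m_1+8m_2$. This gives $(m_1-m_2)'\ge m_1\ge m_1-m_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
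Let $\psi\ge0$ be smooth, even and supported in $|\xi|\le1/(4d)$, with $\psi(0)>0$. On this ball put $\nu(\xi)=\frac12(-1+\sqrt{1-4|\xi|^2})\in[-2|\xi|^2,0]$. Then
\begin{equation}\label{bg}
(u,y)=\eps\int e^{ix\cdot\xi+\nu(\xi)t}\Big(1,\frac{-i\xi}{1+\nu(\xi)}\Big)\psi(\xi)\,d\xi
\end{equation}
is a real solution of the left half of \eqref{ex}, with $|u|+|\nabla u|\le C\eps$.

(i) On $\Omega=[0,1]^d$ we have $\cos(x\cdot\xi)\ge\frac12$, and so $u\ge c\eps(1+t)^{-d/2}$. Choose $\sigma'$ with $\max\{1,d/2\}<\sigma'<\sigma$. Let $h_0(r)=\exp(-r^{-1/(\sigma'-1)})$ for $r>0$, and $h_0(r)=0$ otherwise. Take
$$z_1(0,x)=\eps\prod_{i=1}^dh_0(x_i)h_0(1-x_i),\qquad z_2(0,x)=0.$$
This datum has compact support and Gevrey index $\sigma'$. Hence all $G^\sigma_\theta$ norms of $U_0=\eps U_*$ are finite.

Apply Lemma \ref{lem:cone} with $k=C\eps^{-1}(1+T)^{d/2}$. The region $x_1\simeq k^{1/\sigma'-1}$ shows that $m_1(0)\ge c\eps^2\exp(-Ck^{1/\sigma'})$. Therefore
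$$\|z_1(T)\|_{L^2(\Omega)}\ge c\eps\exp\Big(\frac T2-C_\eps(1+T)^{d/(2\sigma')}\Big).$$
As $d<2\sigma'$, this exceeds $e^{T/4}$ for large $T$. Since $\Omega$ has unit volume, the $L^\infty$ bound follows too.

(ii) Let $T$ be large, and replace $\psi(\xi)$ by $\psi(2\sqrt T\xi)$ in \eqref{bg}. The data of $(u,y)$ are $O(\eps)$ in $G^1_\theta\cap L^1$, uniformly in $T$. For $t\le T$ we have $u\ge c\eps T^{-1/2}$ on $\Omega=[-2\sqrt T,2\sqrt T]$. Choose $h_T\in C_c^\infty(\Omega)$ with $\|h_T-e^{-x^2}\|\le e^{-2T}$. Let $z^\zeta$ be the solution with data $(e^{\zeta x}h_T,0)$, and put
$$\Psi(\zeta)=e^{-\zeta x}z^\zeta(T)/\|h_T\|\in L^2(\Omega).$$
This function is entire. By Lemma \ref{lem:cone}, $\|\Psi\|\le e^T$ for $\Rep\zeta\ge0$, and $\|\Psi(k)\|\ge e^{T/2}$ for $k=C\sqrt T/\eps$.

In the right half-plane, the segment $i[-3k,3k]$ has harmonic measure greater than $3/4$ at the point $k$. As $\log\|\Psi\|$ is subharmonic, there is a real $\lambda$ with $|\lambda|\le3k$ and $\|\Psi(i\lambda)\|\ge e^{T/3}$. The energy estimate on $\R$ gives $\|z(T)\|\le e^T\|z(0)\|$. So replacing $h_T$ by $e^{-x^2}$ changes $z^{i\lambda}(T)$ by at most $e^{-T}$.

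Now take for $z_1(0)$ the real or the imaginary part of $\eps e^{-\theta|\lambda|}e^{i\lambda x-x^2}$. Both are $O(\eps)$ in $G^1_\theta\cap L^1$. For one of them $\|z(T)\|_{L^\infty}\ge c\eps T^{-1/4}e^{T/3-3\theta k}$, which tends to infinity with $T$.
\end{proof}

\begin{remark}
Global existence can fail as well. Append to \eqref{ex} the equation $\zeta_t=-\zeta+\zeta^2+z_1^2$, with $\zeta(0)=0$. This preserves (H), (RH) and (D). We have $\zeta\ge\int_0^te^{\tau-t}z_1^2\,d\tau$. In the situation of (i), $\zeta$ therefore exceeds $1$ somewhere, and then blows up in finite time.
\end{remark}

\textbf{Large $L^1$ norm in one dimension.} We use a relaxation of the complex Burgers equation, for whose singularities see \cite{PS}, and the Fourier positivity argument of Montgomery-Smith \cite{MS}.

\begin{proof}[Proof of Proposition \ref{prop:1d}]
For $u,v\in\C\simeq\R^2$ consider
$$u_t+v_x=0,\qquad v_t+u_x=iu^2-v.$$
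The linearization consists of two damped wave equations, and all the listed conditions hold. Writing $u=\int e^{ix\xi}\tilde u\,d\xi$, we obtain
$$\tilde u_{tt}+\tilde u_t+\xi^2\tilde u=\xi\,\tilde u*\tilde u.$$
Let $0\le\psi\in C_c^\infty(1,2)$ with $\int\psi=1$, and let $\lambda_0=2^{-J-3}$. Take $\tilde u(0,\xi)=\mu\psi(\xi/\lambda_0)$ and $v(0)=0$, with $\mu$ to be fixed. The $L^1$ norm of the data is independent of $J$, and each $H^s$ norm is $O(\lambda_0^{1/2})$. Suppose that the solution is global. By Picard iteration, its spectrum stays in $[\lambda_0,\infty)$.

For $0<\xi\le\frac14$ let $\nu_\pm=\frac12(-1\pm\sqrt{1-4\xi^2})$. The free solution is at least $e^{-2\xi^2t}\tilde u(0,\xi)$. The Duhamel kernel $(e^{\nu_+t}-e^{\nu_-t})/(\nu_+-\nu_-)$ is non-negative, and it is at least $ce^{-2\xi^2t}$ for $t\ge1$. Induction over frequency intervals of length $\lambda_0$ shows that $\tilde u\ge0$ for $\xi\le\frac14$.

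For $0\le j\le J$ put
$$\lambda_j=2^j\lambda_0,\qquad m_j(t)=\int_{\lambda_j}^{2\lambda_j}\tilde u\,d\xi,\qquad t_0=0,\qquad t_{j+1}=t_j+\tfrac12\lambda_j^{-2}.$$
We claim that $m_j\ge\mu_j\lambda_j$ on $[t_j,t_j+\lambda_j^{-2}]$, where $\mu_0=e^{-8}\mu$ and $\mu_{j+1}=c_1\mu_j^2$ with an absolute constant $c_1>0$. This is clear for $j=0$. For the induction step, restrict Duhamel's integral to $\tau\in[t_j,t_j+\frac14\lambda_j^{-2}]$. For $t\in[t_{j+1},t_{j+1}+\lambda_{j+1}^{-2}]$ we have $1\le t-\tau\le\lambda_j^{-2}$, and so
$$m_{j+1}(t)\ge c\lambda_{j+1}\cdot\tfrac14\lambda_j^{-2}(\mu_j\lambda_j)^2.$$
This proves the claim. Choose $\mu$ such that $c_1\mu_0=2$. Then $\|u(t_J)\|\ge c\,m_J(t_J)\ge c\,2^{2^J}$.
\end{proof}

\appendix
\section{Dissipative symmetrizers}

\begin{proof}[Proof of Lemma \ref{lem:S}]
The properties required of $S$ in (H) and (S1) are preserved under convex combinations, and the inequality in (S1) is an open condition. By a partition of unity it therefore suffices to construct $S$ near a given point $(0,\bar\omega)$, with the inequality holding at that point. Let $P_\mu(U,\omega)$ be the total projection for the group of eigenvalues issuing from the eigenvalue $\mu$ of $A(0,\bar\omega)$.

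Condition (D3)$'$ is stated in the variables $(u,q(U))$, which is harmless because (S1) is invariant under changes of variables. It provides smooth matrices $J_{R\mu},J_{L\mu}$ with $J_{R\mu}J_{L\mu}=P_\mu$ and $J_{L\mu}J_{R\mu}=I$. These are such that $J_{L\mu}AJ_{R\mu}$ is Hermitian near $(0,\bar\omega)$, and $\Rep(J_{L\mu}\mL J_{R\mu})<0$ at $(0,\bar\omega)$. Then $S=\sum_\mu J_{L\mu}^*J_{L\mu}$ has the required properties.

Now assume (H), (D) and (S2). As $r\to\infty$, the eigenvalues of $\mM(r\bar\omega)$ are $-ir\mu+\beta+o(1)$. Here $\beta$ runs through the spectrum of $P_\mu\mL$ on the range of $P_\mu(0,\bar\omega)$; see \cite[Chapter II]{Kato}. By (D), $\Rep\beta<0$. Lyapunov's lemma gives constant Hermitian matrices $H_\mu>0$ with $\Rep\langle H_\mu P_\mu\mL e,e\rangle<0$ for all $e\ne0$ in that range. By (S2), $A(U,\omega)$ acts as a real scalar on the range of $P_\mu(U,\omega)$. Hence $S=\sum_\mu P_\mu^*H_\mu P_\mu$ has the required properties.
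\end{proof}

\end{document}
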